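\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\rr}{\mathbf r}
\newcommand{\pp}{\mathbf p}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
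\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\hx}{\widehat{\mathbf x}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}
\title[A gap independent of the dimension]{Intrinsic Diophantine approximation on manifolds:\\ A gap independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonsingular rational quadrics with dense rational points have intrinsic Dirichlet exponent $1$ in every dimension. For other manifolds of fixed codimension, the known upper bound leaves room for exponents tending to $1$ as the dimension grows, and so does the count of rational points. We show that for rationally parameterized manifolds there is instead an absolute gap. In codimension at least two the exponent is at most $6/7$, and this value is attained in every dimension $k\geq 3$. For hypersurfaces other than quadrics it is at most $36/37$. For arbitrary nondegenerate smooth manifolds we obtain a gap of order $(\log k)/k$. We also prove a Dirichlet theorem, with the optimal exponent $(r+1)/2r$, for smooth intersections of $r$ quadrics containing a large rational linear subspace. The upper bounds come from applying the Subspace Theorem to the conjugates of the tangent space at an algebraic point.
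\end{abstract}

\maketitle

\section{Introduction and motivation}

Write $H(\rr)$ for the least common denominator of a point $\rr\in\Q^d$, and let $\psi_c(t)=t^{-c}$. By Dirichlet's theorem, every $\xx\in\R^d$ is a limit of rational points $\rr$ satisfying $\|\xx-\rr\|\leq\psi_{1+1/d}(H(\rr))$, and Perron showed that this rate cannot be improved. It is also the rate one would guess by counting, since the unit cube contains about $T^{d+1}$ rational points of height at most $T$.

Now let $M\subset\R^d$ be a smooth submanifold of dimension $k$, and allow only approximants lying on $M$. Following Fishman, Kleinbock, Merrill and Simmons \cite{FKMS1}, call $\psi$ a \emph{Dirichlet function} for $M$ if for each $\xx\in M$ there are a constant $C_\xx$ and points $\rr_n\in\Q^d\cap M$ with
\[
\rr_n\to\xx\quad\text{and}\quad \|\xx-\rr_n\|\leq C_\xx\,\psi\big(H(\rr_n)\big).
\]
The \emph{intrinsic Dirichlet exponent} $\delta_M$ is the supremum of those $c>0$ for which $\psi_c$ is a Dirichlet function, or $0$ if there are none. We write $\mathrm{BA}_M(\psi)$ for the set of $\xx\in M$ such that $\|\xx-\rr\|/\psi(H(\rr))$ is bounded away from zero on $\Q^d\cap M$. If this set is nonempty, no Dirichlet function decays faster than $\psi$.

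The manifold $M$ is \emph{nondegenerate} if at some point the partial derivatives of positive order of a local parameterization span $\R^d$. It is proved in \cite{FKMS1} that every such manifold satisfies
\begin{equation}\label{FKMS}
\delta_M\leq c(k,d),
\end{equation}
where $1/c(k,d)$ is the mean of the $d+1$ smallest entries in the list of the orders $|\alpha|$ of multi-indices $\alpha\in\Z_{\geq0}^k$. In particular,
\[
c(k,k+r)=1-\frac{r-1}{k+2r}\qquad\text{for } 0\leq r\leq k(k+1)/2 .
\]
The bound is attained by Veronese varieties \cite{FKMS1}. It is also attained, with $\delta_M=1$, by spheres \cite{KM} and by all nonsingular rational quadrics with dense rational points \cite{FKMS2}. The authors of \cite{FKMS1} ask for which pairs $(k,d)$ there is a \emph{maximally approximable} manifold, meaning one with Dirichlet function $\psi_{c(k,d)}$, and they raise the possibility that there always is one.

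For fixed $r$ and large $k$ the number $c(k,k+r)$ is close to $1$, and counting suggests that it is close to the truth. By Birch's theorem \cite{Birch}, a smooth intersection of $r$ quadrics of large dimension $k$ which has a rational point has about $T^{k+1-r}$ of them up to height $T$. This points to the exponent $1-(r-1)/k$. In the same way, a hypersurface of fixed degree would appear to have exponent $1-O(1/k)$.

The purpose of this paper is to show that these predictions are wrong, by an amount which does not shrink as the dimension grows.

\begin{definition}
A $k$-dimensional submanifold $M\subset\R^d$ is \emph{algebraic} if its Zariski closure $X\subset\C^d$ is irreducible, has dimension $k$, and is defined over $\Q$. It is \emph{unirational} if in addition there are an open set $U\subset\R^m$ and a map $\Phi:U\to M$, given by rational functions with rational coefficients, whose image is Zariski dense in $X$.
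\end{definition}

Veronese varieties, quadrics as above, and graphs of rational maps over $\Q$ are unirational. So are the following cones over Segre varieties.

\begin{example}
For $r\geq1$ and $k\geq r+1$, let
\[
\Sigma_{k,r}:=\big\{(u,\vv,u\vv,\ww): u\in\R,\ \vv\in\R^r,\ \ww\in\R^{k-r-1}\big\}\subset\R^{k+r}.
\]
This is a nondegenerate unirational manifold of dimension $k$ and codimension $r$.
\end{example}

Here is the main result.

\begin{theorem}\label{theoremmain}
Let $M\subset\R^d$ be a nondegenerate unirational submanifold of dimension $k$.
\begin{itemize}
\item[(i)] If $d\geq k+2$, then $\delta_M\leq 6/7$.
\item[(ii)] If $d=k+1$ and $M$ is not contained in a quadric, then $\delta_M\leq 36/37$.
\end{itemize}
The constant in \textup{(i)} is best possible for every $k\geq3$, since $\psi_{6/7}$ is a Dirichlet function for $\Sigma_{k,2}$.
\end{theorem}

A few comments on the statement:
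\begin{itemize}
\item An algebraic manifold is nondegenerate inside its affine span, which is rational. So a unirational manifold with $\delta_M>36/37$ is a piece of an affine subspace, or of a quadric hypersurface in such a subspace. No restriction is placed on dimension, codimension or degree.
\item In codimension two the largest exponent of a nondegenerate unirational manifold is exactly $6/7$ for all $k\geq3$, whereas $c(k,k+2)=(k+3)/(k+4)$.
\item No unirational manifold of codimension $r$ is maximally approximable when $2\leq r<(k+7)/5$.
\item No bound independent of $k$ can tend to zero with the codimension, because the exponent of $\Sigma_{k,r}$ always exceeds $2/3$ (Theorem \ref{theoremsegre}).
\item Unirationality is used only to find one point of degree three in general position. The same bounds hold for all smooth projective varieties whose dimension is large in terms of their degree (Corollary \ref{corollarysmooth}).
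\end{itemize}

For manifolds with no arithmetic hypothesis we prove a smaller gap.

\begin{theorem}\label{theoremgeneral}
Let $M\subset\R^d$ be any nondegenerate smooth submanifold of dimension $k$.
\begin{itemize}
\item[(i)] If $d\geq k+2$, then $\delta_M^{\,k}\leq 7(1-\delta_M)$.
\item[(ii)] If $d=k+1$ and no nonempty open subset of $M$ lies in a quadric, then $\delta_M^{\,2k}\leq 27(1-\delta_M)$.
\end{itemize}
\end{theorem}

As $k\to\infty$, part (i) gives $\delta_M\leq1-(1-o(1))(\log k)/k$, and part (ii) gives half this gap. In particular, for each $r\geq2$ there is no maximally approximable manifold of codimension $r$ and sufficiently large dimension.

Since counting gives the wrong answer for intersections of quadrics, one would like to know what Dirichlet's theorem says for them. Our last result answers this in the presence of a large rational linear subspace.

\begin{theorem}\label{theoremquadrics}
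Let $r\geq2$, and let $X\subset\PP^d$ be a smooth complete intersection of $r$ quadrics over $\Q$ which contains a rational linear subspace of dimension $500r^3$. Then $\psi_{(r+1)/2r}$ is a Dirichlet function for $M=X\cap\R^d$. For each $r$ and all sufficiently large $d$, there is such an $X$ with $\mathrm{BA}_M(\psi_{(r+1)/2r})\neq\emptyset$.
\end{theorem}

Thus for two quadrics the best exponent valid throughout this class is $3/4$. No attempt has been made to reduce the number $500r^3$.

\smallskip

The idea behind Theorem \ref{theoremmain}(i) is as follows. Take a point $\xx\in M$ of degree three, and two hyperplanes tangent to $M$ at $\xx$. Their conjugates span a rational space of at most six linear forms, however large $d$ is. This space has a basis vanishing along $M$ at $\xx$ to orders $0,1,1,1,2,2$, with mean $7/6$. The Subspace Theorem then confines very good approximants to a proper rational subspace. Usually such exceptional subspaces are the main difficulty. Here each of them contains the plane spanned by the conjugates of $\xx$. The two hyperplanes remain distinct on that plane, so the argument applies again inside the subspace.

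Bases adapted to orders of vanishing are a standard companion of the Subspace Theorem; see Faltings--W\"ustholz \cite{FW} and Corvaja--Zannier \cite{CZ}. The closest earlier use is that of McKinnon and Roth \cite{MR}, who bound the approximation of an algebraic point in terms of volumes and Seshadri constants. For a variety of degree $D$, volume considerations lead to the exponent $(1+1/k)D^{-1/k}$, which tends to $1$ when $D$ is fixed. The gain here comes from the small degree of the point. On flag varieties, de Saxc\'e \cite{Saxce} has studied the exponents of typical points and of algebraic points. A Dirichlet theorem for products of projective lines is due to Fishman and Simmons \cite{FS}.

\begin{question}
Does Theorem \ref{theoremmain} hold for all algebraic manifolds? We have not been able to prove this, because we cannot deduce the existence of cubic points from the assumption $\delta_M>6/7$. Also, what is the best constant in part (ii)? There is no reason to think that it is $36/37$.
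\end{question}

{\bf Outline.} In Section \ref{sectiondirichlet} we prove the Dirichlet theorems for $\Sigma_{k,r}$ and for intersections of quadrics. In Section \ref{sectiontangent} we bound the rate of approximation at an algebraic point. In Section \ref{sectiongap} we find suitable algebraic points and deduce Theorems \ref{theoremmain} and \ref{theoremgeneral}.

\begin{convention}
All norms are max norms, and $\hx:=(1,\xx)$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, the constants may depend on the manifold, the point being approximated, and fixed auxiliary forms. A nested proof ends with $\triangleleft$.
\end{convention}

\section{Dirichlet's theorem in special cases}\label{sectiondirichlet}

Minkowski's theorem provides a nonzero lattice point in a box. We will need a lattice point whose zeroth coordinate is, up to a constant, as large as the box allows. To find it we use a max norm version of the height function of Eskin, Margulis and Mozes \cite{EMM}, and follow its slopes in the manner of the parametric geometry of numbers \cite{SS}. See \cite{CR} for related problems with angular constraints.

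\begin{notation}
Let $L_0,\dots,L_n$ be linearly independent linear forms on $\R^{n+1}$. For $\ba=(a_0,\dots,a_n)\in\R^{n+1}$, put $g_\ba(\yy)=(e^{-a_i}L_i(\yy))_{i=0}^n$. For a rational subspace $V$, let $w_V$ be the exterior product of a basis of $V\cap\Z^{n+1}$, with $w_{\{0\}}=1$. Define
\begin{equation}\label{Psidef}
\Psi(\ba):=\max_V\big(-\log\|g_\ba w_V\|\big).
\end{equation}
The coordinates of $g_\ba w_V$ are indexed by the sets $I\subset\{0,\dots,n\}$ of size $\dim V$, and the $I$th one is a constant multiple of $\exp(-\sum_{i\in I}a_i)$.
\end{notation}

While $\ba$ stays in a bounded set, only finitely many $V$ compete in \eqref{Psidef}. So $\Psi$ is piecewise affine, and it is nondecreasing and $1$-Lipschitz in each variable. Taking $V=\{0\}$ and $V=\R^{n+1}$ gives
\begin{equation}\label{Psilower}
\Psi(\ba)\geq\max\Big(0,\ \sum_i a_i-\log|\det(L_0,\dots,L_n)|\Big).
\end{equation}

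\begin{lemma}\label{lemmagood}
There is a constant $C=C(n)\geq1$ with the following property. Suppose that $V$ attains the maximum in \eqref{Psidef}, and that $\|g_\ba w_V\|$ is attained at a coordinate $I$ with $0\in I$. Then some $\yy\in\Z^{n+1}$ satisfies
\begin{equation}\label{good}
\|g_\ba\yy\|\leq C\quad\text{and}\quad |L_0(\yy)|\geq e^{a_0}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants depend only on $n$. Let $\bb_1,\dots,\bb_v$ be a reduced basis of the lattice $g_\ba(V\cap\Z^{n+1})$, so that $\prod_j\|\bb_j\|\asymp\|g_\ba w_V\|$. Comparing $V$ with the subspace obtained by omitting $\bb_j$ gives $\|g_\ba w_V\|\lesssim\prod_{l\neq j}\|\bb_l\|$. Hence $\|\bb_j\|\lesssim1$ for every $j$.

Let $b_j$ be the zeroth coordinate of $\bb_j$. Expanding the minor indexed by $I$ along its zeroth row gives
\[
\prod_l\|\bb_l\|\lesssim\sum_j|b_j|\prod_{l\neq j}\|\bb_l\|,
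\]
so $|b_j|\gtrsim\|\bb_j\|$ for some $j$. Take $g_\ba\yy=\lceil1/|b_j|\rceil\,\bb_j$.
\end{proof}

Call $\ba$ \emph{good} if \eqref{good} has an integer solution. Near a given $\ba$, the function $\Psi$ is determined by the subspaces $V$ which are maximal at $\ba$ and by their largest coordinates at $\ba$. Therefore
\begin{equation}\label{flat}
\text{if $\ba$ is not good, then near $\ba$ the function $\Psi$ does not depend on $a_0$.}
\end{equation}

The first application is an averaged form of Dirichlet's theorem. It will let us approximate two unrelated points at a common scale.

\begin{lemma}\label{lemmaaverage}
Fix $\xx\in\R^m$, and let $C=C(m)$. For $t\geq0$, let $h_\xx(t)$ be the logarithm of the least height of a rational point within distance $Ce^{-t}$ of $\xx$. Then
\[
\int_0^Th_\xx(t)\,dt\leq\frac{m}{m+1}\cdot\frac{T^2}{2}+O(T).
\]
\end{lemma}

\begin{proof}
Take $L_0(\yy)=y_0$ and $L_i(\yy)=y_i-x_iy_0$, and put $f(b,t)=\Psi(b,b-t,\dots,b-t)$. If this parameter is good, then \eqref{good} gives $h_\xx(t)\leq b+\log C$. Trivially $0\leq h_\xx(t)\leq t+\log2$. So for each $t\in[0,T]$, the good values of $b$ in $[0,T]$ have measure at most $T-h_\xx(t)+O(1)$.

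Moving $(b,t)$ in the direction $(1,1)$ changes only $a_0$. Thus $\partial_bf+\partial_tf\leq1$ almost everywhere, and by \eqref{flat} this derivative vanishes where the parameter is not good. Integrating over $[0,T]^2$ gives
\[
T^2-\int_0^Th_\xx+O(T)\geq\int_0^T\big(f(T,t)-f(0,t)\big)\,dt+\int_0^T\big(f(b,T)-f(b,0)\big)\,db.
\]
We have $f(0,t)\leq f(0,0)$ and $f(b,0)\leq f(0,0)+(m+1)b$. By \eqref{Psilower} we also have $f(b,t)\geq\max(0,(m+1)b-mt)$. So the right-hand side is at least
\[
\Big(m+1-\frac m2+\frac1{2(m+1)}-\frac{m+1}2\Big)T^2-O(T)=\Big(\frac12+\frac1{2(m+1)}\Big)T^2-O(T).\qedhere
\]
\end{proof}

\begin{theorem}\label{theoremsegre}
The function $\psi_{(2r+2)/(3r+1)}$ is a Dirichlet function for $\Sigma_{k,r}$.
\end{theorem}

\begin{proof}
Let $\kappa=\frac12+\frac r{r+1}=\frac{3r+1}{2r+2}\geq1$, and fix a point $(u,\vv,u\vv,\ww)$. By Lemma \ref{lemmaaverage},
\[
\int_0^T\big(h_u(t)+h_\vv(t)-\kappa t\big)\,dt\leq O(T).
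\]
So the integrand is bounded above along some unbounded set of values of $t$. For these $t$, we can approximate $u$ and $\vv$ to within $O(e^{-t})$ by rational points with denominators $q_1,q_2$ such that $q_1q_2\lesssim e^{\kappa t}$. Choose a multiple $q\asymp e^{\kappa t}$ of $q_1q_2$, and round $\ww$ to a point with denominator $q$. The result is a rational point of $\Sigma_{k,r}$ of height at most $q$, at distance $\lesssim e^{-t}\asymp q^{-1/\kappa}$ from the given point.
\end{proof}

The case $r=2$ is the last assertion of Theorem \ref{theoremmain}.

\smallskip

We turn to Theorem \ref{theoremquadrics}. The plan is to find a rational point very close to the tangent space, and then to move it onto $X$.

\begin{lemma}\label{lemmaflag}
Fix $\xx\in\R^d$, and let $L_1,\dots,L_d$ be a basis of the linear forms vanishing at $\hx$. Let $1\leq r\leq d$ and $\kappa=2r/(r+1)$. Then for an unbounded set of $t>0$ there is $\yy\in\Z^{d+1}$ with
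\[
|y_0|\asymp e^{\kappa t},\qquad|L_i(\yy)|\lesssim e^{(\kappa-2)t}\ \ (i\leq r),\qquad|L_i(\yy)|\lesssim e^{(\kappa-1)t}\ \ (i>r).
\]
\end{lemma}

\begin{proof}
Let $L_0(\yy)=y_0$, and let $\ba(t)$ be the vector of logarithms of these $d+1$ bounds. We may assume that $\ba(t)$ is not good for any large $t$, since otherwise we are done. As $1\leq\kappa<2$, it follows from \eqref{flat} that the slope of $\Psi(\ba(t))$ is eventually at most $(d-r)(\kappa-1)$. This number is the slope of $\sum_ia_i(t)$, because $\kappa+r(\kappa-2)=0$.

Hence $\Psi(\ba(t))$ exceeds the term $V=\R^{d+1}$ of \eqref{Psidef} by less than some constant $b>0$, for all $t\geq0$. Adding $b$ to every coordinate of $\ba(t)$ raises the term $V$ by $b\dim V$, and so makes $\R^{d+1}$ the maximizing subspace. Its only index set contains $0$. By Lemma \ref{lemmagood}, the parameter $\ba(t)+(b,\dots,b)$ is good for all $t\geq0$.
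\end{proof}

\begin{lemma}\label{lemmarepresent}
Fix $m\geq1$, and let $n=26m$ and $W\geq1$. Let $P\subset\Z^n$ be the set of solutions of $m$ homogeneous linear equations with integer coefficients of size $\lesssim W^4$. Then every integer $a$ with $|a|\lesssim W^2$ can be written as
\[
a=\uu_1\cdot\vv_1+\uu_2\cdot\vv_2+\uu_3\cdot\vv_3,\qquad\uu_j,\vv_j\in P,\quad\|\uu_j\|,\|\vv_j\|\lesssim W.
\]
\end{lemma}

\begin{proof}
The lattice $P$ is primitive, of rank at least $25m$ and covolume $\lesssim W^{4m}$. Take a reduced basis $\pp_1,\pp_2,\dots$ ordered by length, and let $l=13m+1$. At least $12m$ basis vectors are as long as $\pp_l$, so $\|\pp_j\|\lesssim W^{1/3}$ for $j\leq l$. Put $g=\pp_1\cdot\pp_1\lesssim W^{2/3}$.

Modulo any prime, $\pp_1,\dots,\pp_l$ are independent. Since $l>n/2$, the dot product does not vanish identically on their span modulo that prime. By the Chinese remainder theorem, there are integer combinations $\uu_1,\vv_1$ of $\pp_1,\dots,\pp_l$ such that $\uu_1\cdot\vv_1$ is invertible modulo $g$. Multiply $\vv_1$ by a suitable integer and reduce all coefficients modulo $g$. Then $\uu_1\cdot\vv_1\equiv a\pmod g$ and $\|\uu_1\|,\|\vv_1\|\lesssim gW^{1/3}\lesssim W$.

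Let $T=\lceil W/\sqrt g\,\rceil$, and write $(a-\uu_1\cdot\vv_1)/g=\alpha T+\beta$ with integers $|\alpha|,|\beta|\lesssim T$. Take $\uu_2=\alpha\pp_1$, $\vv_2=T\pp_1$, $\uu_3=\beta\pp_1$ and $\vv_3=\pp_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremquadrics}]
Let $Q_1,\dots,Q_r$ be integral quadratic forms defining $X$, and put $B_i(\yy,\zz)=Q_i(\yy+\zz)-Q_i(\yy)-Q_i(\zz)$. Let $m=6r$ and $n=26m$. Let $J$ be the disjoint union of sets $J_1,\dots,J_r$ of size $3n$, so that $r|J|=468r^3$.

\begin{claim}
There are vectors $\ee_j,\ff_j\in\Z^{d+1}$ $(j\in J)$ and an integer $N\geq1$ such that
\begin{equation}\label{hyperbolic}
Q_i\Big(\sum_{j\in J}(u_j\ee_j+v_j\ff_j)\Big)=N\sum_{j\in J_i}u_jv_j\qquad(1\leq i\leq r).
\end{equation}
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}
Every nontrivial complex combination of the $Q_i$ has a radical of dimension less than $r$. Otherwise the radical would contain a nonzero common zero of $r-1$ further generators, and this would be a singular point of $X$.

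Let $\Lambda\subset\Q^{d+1}$ be a subspace of dimension at least $500r^3$ on which all the $Q_i$ vanish. We choose rational vectors $\ff_j$, one at a time, so that the $r|J|$ functionals $B_i(\ff_j,\cdot)$ are independent on $\Lambda$. At each step, the common kernel $\Lambda'\subset\Lambda$ of the functionals already chosen has dimension at least $2r$. So for every $[\lambda]\in\PP^{r-1}(\C)$, the map $\ff\mapsto\sum_i\lambda_iB_i(\ff,\cdot)|_{\Lambda'}$ has rank at least $r$. The union of the kernels of these maps thus lies in a proper subvariety of $\C^{d+1}$, and any rational $\ff$ outside it can be taken next.

By independence, there are $\ee_j\in\Lambda$ such that $B_i(\ff_l,\ee_j)$ is $1$ if $l=j\in J_i$ and $0$ otherwise. There are also $\ww_j\in\Lambda$ with $B_i(\ff_l,\ww_j)=-\frac12B_i(\ff_l,\ff_j)$ for all $i,l$. Replace $\ff_j$ by $\ff_j+\ww_j$, and multiply all the vectors by a common denominator.
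\end{proof}

Fix $\xx\in M$. The forms $L_i=B_i(\hx,\cdot)$, $1\leq i\leq r$, are independent and vanish at $\hx$. Complete them to a basis, let $t$ and $\yy$ be given by Lemma \ref{lemmaflag}, and put $W=e^{(\kappa-1)t}$. Then $\yy=y_0\hx+\zz$ with $\|\zz\|\lesssim W$, and
\[
|Q_i(\yy)|=|y_0L_i(\yy)+Q_i(\zz)|\lesssim W^2,\qquad\|\yy\|\asymp W^{2r/(r-1)}\leq W^4.
\]
For each $i$, split $J_i$ into three blocks of size $n$, each identified with $\{1,\dots,n\}$. Each block and each $l\leq r$ give two linear forms on $\Z^n$, with coefficients $B_l(\yy,\ee_j)$ and $B_l(\yy,\ff_j)$ as $j$ runs through the block. Apply Lemma \ref{lemmarepresent} to these $6r$ forms and to $a=-NQ_i(\yy)$. Use the three resulting pairs of vectors as the values of $(u_j)$ and $(v_j)$ on the three blocks.

The vector $\mathbf h=\sum_{j\in J}(u_j\ee_j+v_j\ff_j)$ satisfies $\|\mathbf h\|\lesssim W$ and $B_i(\yy,\mathbf h)=0$ for all $i$. By \eqref{hyperbolic}, it also satisfies $Q_i(\mathbf h)=-N^2Q_i(\yy)$. Hence $Q_i(N\yy+\mathbf h)=0$ for all $i$. For large $t$, the vector $N\yy+\mathbf h$ represents a rational point of $M$ of height $\lesssim e^{\kappa t}$, at distance $\lesssim e^{-t}$ from $\xx$. So $\psi_{1/\kappa}$ is a Dirichlet function.

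It remains to construct the example. Let $1,\theta_1,\dots,\theta_r$ be a basis of a real number field, and let $\theta=(\theta_1,\dots,\theta_r)$. The conjugates of $\widehat\theta$ form a basis of $\C^{r+1}$. By Perron's theorem \cite[Chapter II, \S4]{Schmidt},
\begin{equation}\label{perron}
\|\theta-\rr'\|\gtrsim H(\rr')^{-(r+1)/r}\quad\text{for all }\rr'\in\Q^r.
\end{equation}
Let $\ell=500r^3+1$, suppose that $d\geq2\ell+2r$, and fix an $\ell$-dimensional subspace $\Lambda\subset\Q^{d-r}$. Write $\yy=(\yy',\yy'')\in\C^{r+1}\times\C^{d-r}$. Consider the linear system of quadrics $Q'(\yy')+Q''(\yy'')$ in which $Q'$ vanishes at all conjugates of $\widehat\theta$ and $Q''$ vanishes on $\Lambda$. It is defined over $\Q$. Its base points are those with $\yy''\in\Lambda\otimes\C$ and $\yy'$ a multiple of a conjugate of $\widehat\theta$, so the base locus has dimension $\ell$.

We check that $r$ general members define a smooth complete intersection. Away from the base locus this is Bertini's theorem. At a base point with $\yy''\neq0$, the differentials of the members span a space of dimension at least $d-r-\ell$. The $r$-tuples with dependent differentials there have codimension at least $d-2r-\ell+1>\ell$, so a general tuple avoids this at all such points. At each of the $r+1$ base points with $\yy''=0$, the differentials span a space of dimension $r$, and again those of a general tuple are independent.

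Take such a tuple $(Q_i'+Q_i'')$ over $\Q$. The resulting variety $X$ contains $\PP(\Lambda)$ and the point $\xx=(\theta,\mathbf 0)$. The map $\zz\mapsto(Q_i'(1,\zz))_{i\leq r}$ is a local diffeomorphism at $\theta$. If $\rr=(\rr',\rr'')\in\Q^d\cap M$ is at a small distance $\rho$ from $\xx$, then $Q_i'(1,\rr')=-Q_i''(\rr'')=O(\rho^2)$, and so $\|\rr'-\theta\|\lesssim\rho^2$. Now \eqref{perron} gives $\rho\gtrsim H(\rr)^{-(r+1)/2r}$.
\end{proof}

\section{The Subspace Theorem and two applications}\label{sectiontangent}

We use the following form of Schmidt's theorem \cite[Chapter VI]{Schmidt}.

\begin{theorem}[Subspace Theorem]
Let $v\geq2$, let $L_1,\dots,L_v$ be linearly independent linear forms in $v$ variables with real algebraic coefficients, and let $\varepsilon>0$. Then the nonzero $\zz\in\Z^v$ with $\prod_i|L_i(\zz)|<\|\zz\|^{-\varepsilon}$ lie in finitely many proper subspaces of $\Q^v$.
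\end{theorem}

Throughout this section, $\xx\in M$ is a point whose coordinates generate a number field $K\subset\R$ of degree $s\geq2$. We call $s$ the \emph{degree} of $\xx$.

\begin{notation}
For a vector space $V$ over $\Q$, write $V_K=V\otimes K$. The \emph{hull} $\hull{w}$ of $w\in V_K$ is the smallest subspace $V'\subset V$ with $w\in V'_K$. It is spanned by the coefficients of $w$ with respect to a basis of $K$, so $\dim\hull w\leq s$. Its complexification is spanned by the conjugates of $w$. We put
\[
\Pi:=\hull{\hx}\subset\Q^{d+1}.
\]
\end{notation}

\begin{definition}
For $c>0$, a \emph{$c$-sequence} is a sequence $\yy_n=(q_n,\pp_n)\in\Z^{d+1}$ with $q_n\to\infty$, $\pp_n/q_n\in M$ and $\|\pp_n/q_n-\xx\|\lesssim q_n^{-c}$. A form $P$ of degree $m$ over $K$ \emph{has order $j$} along this sequence if
\[
|P(\yy_n)|\lesssim q_n^{m-jc}.
\]
\end{definition}

Since $\xx$ is irrational, a $c$-sequence exists whenever $\psi_c$ is a Dirichlet function. Every form has order $0$, and a form has order $1$ exactly when it vanishes at $\hx$. Orders add under multiplication. A linear form vanishing on $\hx$ and on $\{0\}\times T_\xx M$ will be called a \emph{conormal} at $\xx$. By Taylor's theorem, conormals have order $2$.

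A $c$-sequence is \emph{reduced} if each proper subspace of its span $E\subset\Q^{d+1}$ contains only finitely many of its terms. Any subsequence whose span has the least possible dimension is reduced, and subsequences of a reduced sequence are reduced with the same span. Since $\hx=\lim\yy_n/q_n$, we always have
\begin{equation}\label{PiE}
\Pi\subset E.
\end{equation}

\begin{lemma}\label{lemmasubspace}
Let $(\yy_n)$ be a $c$-sequence with span $E$, and let $V$ be a space of rational forms of degree $m$ on $E$. Let $V_0\subset V$ consist of the forms vanishing at all the $\yy_n$. Assume that $v:=\dim(V/V_0)\geq1$, and that each form in $V\smallsetminus V_0$ vanishes at only finitely many $\yy_n$. If $(V/V_0)_K$ has a basis of forms whose orders add up to at least $mv+1$, then
\[
c\leq\frac{mv}{mv+1}\cdot
\]
\end{lemma}

\begin{proof}
Choose a basis of $V/V_0$ taking integer values on $E\cap\Z^{d+1}$, and let $\zz_n\in\Z^v$ be its vector of values at $\yy_n$. Then $\|\zz_n\|\lesssim q_n^m$. By assumption, each proper subspace of $\Q^v$ contains $\zz_n$ for only finitely many $n$. The given basis of $(V/V_0)_K$ yields independent linear forms $L_i$ over $K$ with
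\[
\prod_{i=1}^v|L_i(\zz_n)|\lesssim q_n^{mv-(mv+1)c}.
\]
A negative exponent would contradict the Subspace Theorem if $v\geq2$. If $v=1$, it would force $\zz_n=0$ for all large $n$, which is also impossible.
\end{proof}

\begin{lemma}\label{lemmalinear}
Suppose that two linear forms $\xi,\xi'$ over $K$ have order $2$ along a $c$-sequence, and that their restrictions to $\Pi_K$ are linearly independent. Then $c\leq2s/(2s+1)$.

In particular, if two conormals at $\xx$ are defined over $K$ and independent on $\Pi_K$, then $\delta_M\leq2s/(2s+1)$.
\end{lemma}

\begin{proof}
Pass to a reduced subsequence, and restrict all forms to its span $E$. By \eqref{PiE}, the forms $\xi,\xi'$ remain independent. Let $V=\hull\xi+\hull{\xi'}\subset E^*$, which has dimension $v\leq2s$. Extend $\xi,\xi'$ to a basis of $V_K$ in which at most one form is nonzero at $\hx$. The orders add up to at least $2+2+(v-3)=v+1$. Lemma \ref{lemmasubspace} applies with $V_0=0$, and gives $c\leq v/(v+1)$.
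\end{proof}

A hypersurface has only one conormal up to scaling. In this case we pass to quadratic forms and use an osculating quadric.

\begin{lemma}\label{lemmaquadratic}
Let $F$ be a rational form on $\R^{d+1}$ vanishing on $\{1\}\times M$, and let $\xi=dF_{\hx}$. Suppose that $\dim\Pi\in\{2,3\}$, and that
\begin{itemize}
\item[(a)] the restriction map $\hull\xi\to\Pi^*$ is onto;
\item[(b)] no nonzero rational quadratic form $R$ on $\Pi$ has $dR_{\hx}\in K\cdot\xi|_{\Pi_K}$.
\end{itemize}
Then $\delta_M\leq2v_0/(2v_0+1)$, where
\[
v_0=\begin{cases}s(s+3)/2&\text{if }\dim\Pi=2,\\ s(s+3)/2+s^2&\text{if }\dim\Pi=3.\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose that there is a $c$-sequence with $c>2v_0/(2v_0+1)$. Then also $c>2s/(2s+1)$. We may assume that the sequence is reduced, and we restrict all forms to its span $E$. Let $\Xi=\hull\xi\subset E^*$, and let $I\subset E^*$ be the annihilator of $\Pi$. A product of spaces of forms will mean the span of the products of their elements.

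By (a), there are $\tau,\eta\in\Xi_K$ with $\tau(\hx)=1$ and $\eta(\hx)=0$ such that $\tau,\eta,\xi$ restrict to a basis of $\Pi_K^*$. If $\dim\Pi=2$, then $\eta$ is omitted, here and below. These forms have orders $0,1,2$ respectively. If $T$ denotes their span over $K$, then
\[
E_K^*=T\oplus I_K,\qquad\Xi_K=T\oplus(\Xi\cap I)_K.
\]

Write $\yy_n/\tau(\yy_n)=\hx+\zz_n$, so that $\|\zz_n\|\lesssim q_n^{-c}$. Taylor's formula gives
\[
0=F(\hx+\zz_n)=\xi(\zz_n)+G(\zz_n)+O(q_n^{-3c}),
\]
where $G$ is a quadratic form over $K$. So the form $\tau(\yy)\xi(\yy)+G(\yy-\tau(\yy)\hx)$ has order $3$. Its second summand is a quadratic expression in the linear forms vanishing at $\hx$, which are spanned by $\xi$, $\eta$ and $I_K$. The terms of that summand which involve $\xi$ have order $3$, and we discard them. This leaves a form
\[
Q=\tau\xi+\lambda\eta^2+\eta a+b,\qquad\lambda\in K,\quad a\in I_K,\quad b\in(I\cdot I)_K,
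\]
of order $3$. If $\dim\Pi=2$, we take $a=0$. Now let
\[
V:=\Xi\cdot\Xi+\Xi\cdot\hull a+\hull b.
\]
Then $Q\in V_K$ and $\dim V\leq v_0$. Put $A=(\Xi\cap I)+\hull a\subset I$ and $S=(\Xi\cap I)\cdot A+\hull b\subset I\cdot I$. The decompositions above give
\begin{equation}\label{decomposition}
V_K=(T\cdot T)\oplus(T\cdot A_K)\oplus S_K,\qquad S=V\cap(I\cdot I).
\end{equation}

\begin{claim}\label{claimrelations}
A rational quadratic form $R$ on $E$ which vanishes at infinitely many $\yy_n$ belongs to $I\cdot I$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}
Work along the subsequence on which $R$ vanishes. Then $R(\hx)=0$, and by Taylor's formula $dR_{\hx}$ has order $2$. Since $c>2s/(2s+1)$ and $\xi$ is nonzero on $\Pi_K$, Lemma \ref{lemmalinear} shows that $a':=dR_{\hx}-\mu\xi$ lies in $I_K$ for some $\mu\in K$.

The form $a'$ has order $2$, and every form in $\hull{a'}_K\subset I_K$ has order $1$. If $a'$ were nonzero, Lemma \ref{lemmasubspace} applied to $\hull{a'}$ would give $c\leq s/(s+1)$. Hence $dR_{\hx}=\mu\xi$.

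By (b), $R$ vanishes on $\Pi$, and therefore $\mu=0$. So $\hx$ lies in the radical of $R$. The radical is defined over $\Q$, so it contains $\Pi$. This means that $R\in I\cdot I$.
\end{proof}

Pass to a subsequence for which the space $V_0\subset V$ of forms vanishing at all terms has the largest possible dimension. Every other form in $V$ then vanishes at only finitely many terms. By Claim \ref{claimrelations}, $V_0\subset S$. So \eqref{decomposition} gives a basis of $(V/V_0)_K$ consisting of
\begin{itemize}
\item the monomials $\tau^2,\tau\eta,\eta^2,\tau\xi,\eta\xi,\xi^2$, of orders $0,1,2,2,3,4$;
\item the products of $\tau,\eta,\xi$ with each element of a basis of $A$, of orders $1,2,3$;
\item a basis of $S/V_0$, whose elements have order $2$.
\end{itemize}
In each group the mean order is $2$, whether or not $\eta$ is present. The coefficient of $\tau\xi$ in $Q$ is $1$, so we may replace $\tau\xi$ by $Q$ in this basis. The orders then add up to $2v+1$, where $v=\dim(V/V_0)\leq v_0$. Lemma \ref{lemmasubspace} gives $c\leq2v_0/(2v_0+1)$, a contradiction.
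\end{proof}

\section{Algebraic points and the gap theorems}\label{sectiongap}

At a point of degree three, both hypotheses of Lemma \ref{lemmaquadratic} are controlled by the classical triple ratio of three points and their tangent hyperplanes. Given a form $F$ and zeros $\yy_0,\yy_1,\yy_2\in\C^{d+1}$ of $F$, put $\xi_i=dF_{\yy_i}$ and
\[
\pi_+=\xi_0(\yy_1)\,\xi_1(\yy_2)\,\xi_2(\yy_0),\qquad\pi_-=\xi_1(\yy_0)\,\xi_2(\yy_1)\,\xi_0(\yy_2).
\]

\begin{lemma}\label{lemmatriple}
Let $d\geq2$. If $F$ is irreducible over $\C$ and has degree at least $3$, then $\pi_+^2-\pi_-^2$ does not vanish identically on triples of zeros of $F$.
\end{lemma}

\begin{proof}
By Bertini's theorem, we may restrict to a general projective plane and assume that $F$ is an irreducible ternary form. The curve it defines is not a line, so there are zeros $\yy_1,\yy_2$ with $\gamma:=\xi_1(\yy_2)\xi_2(\yy_1)\neq0$. Take coordinates $(T,Y,Z)$, where $T$ vanishes at $\yy_1$ and $\yy_2$, while $Y=\xi_1/\xi_1(\yy_2)$ and $Z=\xi_2/\xi_2(\yy_1)$. Then $\yy_1=(0,0,1)$ and $\yy_2=(0,1,0)$. As functions of $\yy_0$,
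\[
\pi_+=\gamma Z\,\partial_ZF,\qquad\pi_-=\gamma Y\,\partial_YF.
\]
If $\pi_+^2-\pi_-^2$ vanishes on the curve, then for one choice of sign $Z\partial_ZF\mp Y\partial_YF$ is a constant multiple of $F$. All monomials $T^aY^bZ^c$ of $F$ then have the same value of $c\mp b$. So $F$ is a monomial times a binary form in $(T^2,YZ)$ or in $(Y,Z)$. Its irreducible factors therefore have degree at most $2$, a contradiction.
\end{proof}

\begin{definition}
An algebraic manifold $M$ with Zariski closure $X$ has \emph{enough cubic points} if the triples $(\xx_0,\xx_1,\xx_2)$, in which $\xx_0\in M$ has degree $3$ and $\xx_1,\xx_2$ are its other conjugates, are Zariski dense in $X^3$.
\end{definition}

\begin{theorem}\label{theoremcubic}
Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{theoremmain} hold for every nondegenerate algebraic manifold with enough cubic points.
\end{theorem}

\begin{proof}
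(i) At a smooth point $\xx_0\in X$, the span of $\hx_0$ and $\{0\}\times T_{\xx_0}X$ has codimension $d-k\geq2$ in $\C^{d+1}$. Consider the triples for which $\xx_0$ is smooth and $\hx_1,\hx_2$ are independent modulo this span. They form a Zariski open subset of $X^3$, which is nonempty because $X$ lies in no hyperplane. Choose a conjugate triple in it with $\xx=\xx_0\in M$.

The vectors $\hx_0,\hx_1,\hx_2$ span $\Pi\otimes\C$, so the space of conormals at $\xx$ restricts to $\Pi\otimes\C$ with rank $2$. This space is defined over $K$, since $X$ is defined over $\Q$. Lemma \ref{lemmalinear} with $s=3$ gives $\delta_M\leq6/7$.

(ii) Let $F$ be the irreducible rational form defining the projective closure of $X$. Its degree is at least $3$. By Lemma \ref{lemmatriple}, there is a conjugate triple with $\xx=\xx_0\in M$ such that $\pi_+\neq\pm\pi_-$ at $(\hx_0,\hx_1,\hx_2)$. The forms $\xi_i$ are the conjugates of $\xi=\xi_0$.

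The matrix $(\xi_i(\hx_j))$ has zero diagonal, so its determinant is $\pi_++\pi_-\neq0$. Hence $\dim\Pi=3$, and condition (a) of Lemma \ref{lemmaquadratic} holds.

To check (b), let $R$ be a rational quadratic form on $\Pi$ with $dR_{\hx}=\mu\xi$, where $\mu\in K$. Conjugating, we get $dR_{\hx_i}=\mu_i\xi_i$ on $\Pi\otimes\C$. The symmetry of the bilinear form of $R$ gives $\mu_i\xi_i(\hx_j)=\mu_j\xi_j(\hx_i)$. Multiplying three of these identities yields $\mu_0\mu_1\mu_2(\pi_+-\pi_-)=0$. Thus $\mu=0$, all three differentials vanish, and $R=0$.

Lemma \ref{lemmaquadratic} now applies with $s=3$ and $v_0=18$, and gives $\delta_M\leq36/37$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
By Theorems \ref{theoremsegre} and \ref{theoremcubic}, it suffices to show that a unirational manifold has enough cubic points. Let $\Phi:U\to M$ be as in the definition, and fix a totally real cubic field $K\subset\R$. Its three embeddings identify $K^m$ with a dense subset of $(\R^m)^3$. So the conjugate triples of points of $K^m$ which lie in $U^3$ are Zariski dense in $(\C^m)^3$, and their images under $\Phi$ are Zariski dense in $X^3$. Each image consists of a point of $M\cap K^d$ and its conjugates. Whenever the three entries are distinct, that point has degree $3$.
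\end{proof}

\begin{corollary}\label{corollarysmooth}
Parts \textup{(i)} and \textup{(ii)} of Theorem \ref{theoremmain} hold for every nondegenerate algebraic manifold whose Zariski closure in $\PP^d$ is smooth and has dimension sufficiently large in terms of its degree.
\end{corollary}

\begin{proof}
We may assume that $M$ has a rational point, since otherwise $\delta_M=0$. Frei and Madritsch \cite{FM}, extending work of Skinner \cite{Skinner}, proved weak approximation over any number field for smooth geometrically integral projective varieties whose dimension is large in terms of their degree. Over a totally real cubic field $K$, this shows that conjugate triples of $K$-points are dense in $M^3$. So $M$ has enough cubic points.
\end{proof}

When cubic points are not available, linear sections still supply points whose degree is that of the variety. The resulting bound is again independent of $k$.

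\begin{proposition}\label{propositiondegree}
Let $M$ be a nondegenerate algebraic manifold of codimension $r$ whose Zariski closure $X$ has degree $D$. Then
\[
\delta_M\leq1-\frac1{2D+1}\ \ \text{if }r\geq2,\qquad\delta_M\leq1-\frac1{D^2+3D+1}\ \ \text{if }r=1\text{ and }D\geq3.
\]
\end{proposition}

\begin{proof}
A general affine $r$-plane meets $X$ transversally in $D$ smooth points, and these points span it \cite[Lecture 18]{Harris}. Choose a rational linear map $\pi:\C^d\to\C^k$ whose general fiber is such a plane. Since $M$ is Zariski dense in $X$, the map $\pi|_M$ is somewhere a local diffeomorphism, so $\pi(M)$ has interior in $\R^k$.

By Hilbert's irreducibility theorem \cite[\S\S3.3--3.4]{Serre}, the points of $\Q^k$ over which the fiber of $\pi|_X$ is a single Galois orbit are dense in $\R^k$. So we obtain a point $\xx\in M$ of degree $s=D$ whose conjugates span an $r$-plane transversal to $M$ at $\xx$. Thus $\dim\Pi=r+1$, and the $r$-dimensional space of conormals over $K$ restricts injectively to $\Pi_K$.

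If $r\geq2$, apply Lemma \ref{lemmalinear}. If $r=1$, apply Lemma \ref{lemmaquadratic} to the form defining $X$. Condition (a) holds because $\xi|_{\Pi_K}$ is nonzero and vanishes at an irrational point, so it is not a multiple of a rational form. Condition (b) holds because such an $R$ would satisfy $R(\hx)=0$, and a nonzero rational binary quadratic form has no zero of degree $D\geq3$.
\end{proof}

To treat an arbitrary smooth manifold, we apply \eqref{FKMS} to its Veronese images. This is the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, phrased in terms of exponents.

\begin{proposition}\label{propositionalgebraic}
Let $M\subset\R^d$ be a nondegenerate smooth submanifold of dimension $k$ with $\delta_M>0$. Then some nonempty open subset $U\subset M$ is a nondegenerate algebraic manifold, and the degree $D$ of its Zariski closure satisfies
\[
D\leq(1+1/k)^k\,\delta_M^{-k}.
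\]
\end{proposition}

\begin{proof}
The nondegenerate points of $M$ form a nonempty open set. Among its nonempty open subsets, choose $U$ with minimal Zariski closure $X$. Every nonempty open subset of $U$ is then Zariski dense in $X$, so $X$ is irreducible. Rational points are dense in $U$, so $X$ is defined over $\Q$. Let $k'=\dim X\geq k$.

Fix $n\geq1$. Choose monomials $1,P_1,\dots,P_{h-1}$, including the coordinate functions, which form a basis of the polynomials of degree at most $n$ modulo those vanishing on $X$. The map $P=(P_1,\dots,P_{h-1})$ embeds $U$ in $\R^{h-1}$, and no nonempty open subset of $P(U)$ lies in an affine hyperplane.

The manifold $P(U)$ is nondegenerate. Indeed, the dimension of the span of all derivatives of $P$ of positive order is lower semicontinuous, so it is maximal throughout some connected coordinate patch. On that patch the spans form a smooth subbundle which is closed under differentiation, and hence constant. The image of the patch lies in a translate of this constant subspace, which must therefore be $\R^{h-1}$.

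The map $P$ is locally Lipschitz, and $H(P(\rr))\leq H(\rr)^n$. So \eqref{FKMS} gives
\[
\delta_M\leq\delta_U\leq n\,\delta_{P(U)}\leq n\,c(k,h-1).
\]
As $n\to\infty$, we have $h\sim Dn^{k'}/k'!$. The number of multi-indices of order at most $j$ is asymptotic to $j^k/k!$, so
\[
c(k,h-1)\sim\frac{k+1}k\,(k!\,h)^{-1/k}.
\]
Since $\delta_M>0$, it follows that $k'=k$ and $\delta_M\leq(1+1/k)D^{-1/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremgeneral}]
We may assume that $\delta:=\delta_M>0$. Take $U$ and $D$ from Proposition \ref{propositionalgebraic}, so that $\delta\leq\delta_U$ and $D\leq3\delta^{-k}$.

In case (i), Proposition \ref{propositiondegree} gives $\delta<1$ and
\[
(1-\delta)^{-1}\leq2D+1\leq7\delta^{-k}.
\]
In case (ii) we have $D\geq3$, and the same proposition gives $\delta<1$ and
\[
(1-\delta)^{-1}\leq D^2+3D+1\leq3D^2\leq27\delta^{-2k}.\qedhere
\]
\end{proof}

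\end{document}
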